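\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A BPS bound without ansatz and without area quantization for magnetized baryonic matter in the gauged $SU(N_f)$ non-linear sigma model in (3+1) dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known BPS bound for magnetized baryonic layers in the gauged non-linear sigma model coupled to Maxwell theory holds for two flavours, within a one-dimensional ansatz, and for quantized values of the area. We derive a bound for the full (3+1)-dimensional theory with any number of flavours. If one direction is periodic up to an axial rotation of angle at most $\pi$, and its period does not exceed a critical length, the bound holds for every field configuration, static or not. For larger angles, which include strictly periodic fields, it holds below an explicit amplitude of the charged mesons. The bound contains a topological charge and the axial Noether charge, and it is saturated by layers of arbitrary area. On a torus it is saturated by crystals of baryonic vortices, which for three flavours are semilocal pion--kaon vortices. For angles below $\pi$ we classify all the saturating configurations and obtain the exact ground state at every non-zero flux. We also show that for two flavours the threshold $\pi$ is optimal, and that infinitely extended layers have a negative mode which the ansatz does not detect.
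\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a magnetic field, a gradient of the neutral pion carries baryonic charge \cite{SS}. Chiral perturbation theory therefore describes several non-homogeneous forms of magnetized baryonic matter, among them the chiral soliton lattice \cite{BY}, superconducting crystals \cite{ES} and baryonic vortices \cite{QN}. Once the charged mesons condense and react on the magnetic field, such states are usually found perturbatively or numerically. It is then hard to know whether some other configuration has lower energy. A Bogomol'nyi--Prasad--Sommerfield (BPS) bound answers this question, provided it applies to all the competitors.

Canfora \cite{Can} found a saturable bound in the leading-order theory, the gauged $SU(2)$ non-linear sigma model (NLSM) coupled to Maxwell theory. He reduced the energy to a functional of two profiles of one variable and completed the squares by solving a Hamilton--Jacobi equation. The solutions are magnetized baryonic layers whose area must take quantized values. Their thermodynamics and the effect of an isospin chemical potential were studied in \cite{CCDMR}. First-order systems have also been found for superconducting vortices \cite{CLV}, for baryonic tubes with a light-like phase \cite{CGP} and for perforated layers \cite{waffle}. All these works treat two flavours, and all complete the squares after an ansatz has been imposed. They do not compare the solutions with fields outside the ansatz. This leads to the question studied here:

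\textit{Does the unreduced theory obey a BPS bound which is saturated by magnetized baryonic matter?}

We show that it does, and that the bound extends the one of \cite{Can} in three ways. First, no symmetry is assumed for the fields. Second, the quantization condition becomes an inequality, so that layers of any area are BPS. Third, the number of flavours is arbitrary, with the physical quark charges. Some condition on the box or on the fields cannot be avoided, and we show that ours are optimal or close to optimal for two flavours.

Several ingredients are borrowed. Twisted boundary conditions generate a potential by the Scherk--Schwarz mechanism \cite{ScS}, which was applied to the ungauged chiral model in \cite{Nitta}. Adding a Noether charge to a topological bound is the idea behind $Q$-lumps \cite{Leese}. Bogomol'nyi equations for planar gauged sigma models with K\"ahler target are due to Schroers \cite{Sch} and, in general, to \cite{MCGS}. Here the target $SU(N_f)$ is not K\"ahler. The main technical step is to construct a gauge-invariant calibration, in the sense of \cite{HL}, on the whole group. Finally, Garaud and Volkov \cite{GV} found that short segments of twisted semilocal strings are linearly stable while long ones are not (see also \cite{FL}). Our results show a similar pattern, with a non-linear statement on the stable side.

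Section II defines the model and Section III the boundary conditions and the topological charge. The bound is proved in Section IV, and the solutions which saturate it are constructed in Section V. Section VI treats the ground state and the limits of stability. Section VII contains the conclusions.

\section{The gauged non-linear sigma model}

Consider $N_f=n+m$ massless flavours, $1\le n\le m$, divided into two groups whose electric charges differ by one unit. For $N_f=2,\dots,6$ the physical values are $(n,m)=(1,1),(1,2),(2,2),(2,3),(3,3)$. Only the traceless part of the charge matrix matters:
\begin{equation}
Q=\frac{\tau+\delta}{2},\qquad \tau=\diag(1_n,-1_m),\qquad \delta=\frac{m-n}{N_f},\qquad \Tr Q^2=\frac{nm}{N_f}.
\end{equation}
The Lagrangian of the field $\Sigma\in SU(N_f)$ is
\begin{equation}
\mathcal L=-\frac{f^2}{4}\Tr\left(D_\mu\Sigma^\dagger D^\mu\Sigma\right)-\frac1{4e^2}F_{\mu\nu}F^{\mu\nu},\qquad D_\mu\Sigma=\partial_\mu\Sigma-iA_\mu[Q,\Sigma].
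\end{equation}
For two flavours this is the theory of \cite{Can}, whose gauge potential is $-A/2$ and whose coupling is $K=e^2f^2/4$. We measure lengths in units of $1/(ef)$ and energies in units of $f/e$. With $|X|^2=\Tr X^\dagger X$, the energy is
\begin{equation}
E=\int d^3x\left[\frac14\sum_{\mu=0}^3|D_\mu\Sigma|^2+\frac12\sum_{\mu<\nu}F_{\mu\nu}^2\right].
\end{equation}
The axial rotations $\Sigma\to e^{i\alpha Q}\Sigma e^{i\alpha Q}$ are a symmetry of $\mathcal L$, with Noether charge
\begin{equation}
J=-\frac12\int d^3x\ \im\Tr\left(\{Q,\Sigma\}^\dagger D_0\Sigma\right).
\end{equation}
The baryonic charge is the integral of the closed, gauge-invariant three-form of \cite{GW}:
\begin{equation}
B=-\frac1{24\pi^2}\int\left\{\Tr(\Sigma^{-1}D\Sigma)^3+3i\,dA\wedge\Tr\left[Q\left(\Sigma^{-1}D\Sigma+D\Sigma\,\Sigma^{-1}\right)\right]\right\}.\label{B}
\end{equation}
By a \textit{configuration} we mean smooth values of $\Sigma$, $A_i$, $D_0\Sigma$ and $F_{0i}$ at one instant. No field equation is assumed.

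\section{Magnetized baryonic matter in a box}

Space is $M\times[0,\ell]$, with coordinates $(x,y,z)$ and volume $\mathcal V=|M|\ell$. The cross-section $M$ is a compact, connected, oriented flat surface. The cases of interest are a torus, for crystals, and a cylinder $[x_0,x_1]\times S^1$, for layers. The $U(1)$ bundle is pulled back from $M$, and we write $F=F_{12}$. Along $z$ the gauge potential is periodic and
\begin{equation}
\Sigma(z+\ell)=e^{i\Theta Q}\,\Sigma(z)\,e^{i\Theta Q},\qquad \Theta>0,\qquad k=\frac\Theta\ell .\label{twist}
\end{equation}
The field is strictly periodic if $\Theta$ is a multiple of $2\pi N_f$, or of $2\pi$ when $N_f=2$. For two flavours, $\Theta=\pi$ is gauge equivalent to $\Sigma(z+\ell)=-\Sigma(z)$. The ansatz of \cite{Can} has this antiperiodicity along one edge of its box when its winding number is odd.

We split $\Sigma$ into blocks of sizes $n$ and $m$. By the cosine--sine decomposition \cite{PW}, any unitary matrix can be written as
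\begin{equation}
\Sigma=\begin{pmatrix}P&R\\S&T\end{pmatrix}=g_1\Sigma_H\,g_2,\qquad
\Sigma_H=\exp\begin{pmatrix}0&H\\-H^{T}&0\end{pmatrix},\qquad g_1,g_2\in U(n)\times U(m),\label{CS}
\end{equation}
where $H$ is an $n\times m$ diagonal matrix with entries $H_1,\dots,H_n\in[0,\pi/2]$. This generalizes the Euler angles. The blocks $P$ and $T$ are neutral, while $R$ and $S^\dagger$ have unit charge.

Indices $a,b$ run up to $n$ and matrix indices $i,j$ up to $m$. We set $H_j=0$ for $j>n$ and $c_j=\cos H_j$. The $c_a$ are the eigenvalues of $C=(PP^\dagger)^{1/2}$. The largest value of the angles $H_a$ in the box is denoted by $H_*$; it measures the amplitude of the charged mesons. Since $|R|^2=|S|^2=n-\Tr C^2$,
\begin{equation}
|\{Q,\Sigma\}|^2=4\Tr Q^2-|[Q,\Sigma]|^2=2\Tr C^2+2n\delta .\label{anti}
\end{equation}

For an $n\times m$ field $X$ of unit charge with $XX^\dagger\le1$, define the gauge-invariant one-form
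\begin{equation}
\Lambda(X)=\im\Tr\left[X^\dagger\left(1+\sqrt{1-XX^\dagger}\right)^{-1}DX\right].
\end{equation}
The topological charge which enters the bound is
\begin{equation}
W=\int_0^\ell dz\left[\,n\int_MF\,dx\,dy+\oint_{\partial M}\lambda\right],\qquad \lambda=\frac12\left[\Lambda(R)+\Lambda(S^\dagger)\right].\label{W}
\end{equation}
On a torus with magnetic flux $2\pi N$ one has $W=2\pi nN\ell$. If $M$ has a boundary, then $W=\int dz\oint(nA+\lambda)$ depends only on the boundary values of the fields.

\section{The BPS bound: a strategy which needs no ansatz}

The Hamilton--Jacobi method looks for a function whose derivative completes the squares. We replace this function with the one-form $nA+\lambda$, which does the same on each slice $z=\mathrm{const}$. The dependence on $z$ is controlled by a separate inequality.

\begin{theorem}\label{main}
Let $k^2\ge n$ and $\omega=\sqrt{k^2-n}$. A configuration obeying (\ref{twist}) satisfies
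\begin{equation}
E\ \ge\ \frac{n^2\delta}{2}\,\mathcal V+|W|+\omega|J|\label{bound}
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(a)] $\Theta\le\pi$. There is no condition on the fields.
\item[(b)] $H_*<\pi/2$, the phase of $\det P$ increases by $n(1+\delta)\Theta$ between $z=0$ and $z=\ell$, and $\Theta\,(\tan H_*+\tan^2H_*)\le\pi$.
\item[(c)] $N_f=2$, $H_*<\pi/2$, the phase of $P$ increases by $\Theta$, and $\Theta\sin H_*\le\pi$.
\end{itemize}
\end{theorem}

The first term in (\ref{bound}) does not depend on the fields and vanishes for $n=m$. The proof occupies the rest of this section.

\subsection{The direction of the magnetic field}

\begin{lemma}\label{long}
In each of the cases (a), (b), (c), on every line parallel to the $z$ axis,
\begin{equation}
\int_0^\ell|D_3\Sigma|^2dz\ \ge\ k^2\int_0^\ell|\{Q,\Sigma\}|^2dz.\label{wirt}
\end{equation}
If $\Theta<\pi$, equality holds only when $D_3\Sigma=ik\{Q,\Sigma\}$.
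\end{lemma}

\begin{proof}
A prime denotes $\partial_z$.

(a) Put $U=e^{-i\delta kz}\Sigma$. Since $\Sigma^{-1}D_3\Sigma$ is traceless, $|D_3U|^2=|D_3\Sigma|^2+N_f\delta^2k^2$. The diagonal blocks of $U$ do not couple to $A$, and they are multiplied by $e^{\pm i\Theta}$ after one period. Their Fourier modes have wave numbers $\pm(\Theta+2\pi j)/\ell$ with $j\in\mathbb Z$, all of modulus at least $k$. Dropping the off-diagonal blocks gives
\[
\int|D_3U|^2\ge k^2\int\left(|P|^2+|T|^2\right)=k^2\int\left(N_f-2n+2\Tr C^2\right).
\]
As $N_f-2n-N_f\delta^2=2n\delta$, this is (\ref{wirt}). For $\Theta<\pi$, equality requires that only the modes $j=0$ be present and that the off-diagonal blocks of $D_3U$ vanish. This means $D_3\Sigma=ik\{Q,\Sigma\}$.

(b) The field $\tilde\Sigma=e^{-ikzQ}\Sigma e^{-ikzQ}$ is periodic. In this part of the proof, $P,R,S,T$ denote its blocks. Then
\begin{equation}
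|D_3\Sigma|^2-k^2|\{Q,\Sigma\}|^2=|D_3\tilde\Sigma|^2+2k\im\Tr\left(P^\dagger P'-T^\dagger T'\right).\label{cross}
\end{equation}
By hypothesis $\det P$ now has winding number zero. So does $\det T$, because $\det T=\overline{\det P}$ in $SU(N_f)$. Unitarity gives $P^\dagger=P^{-1}-Y$ with $Y=S^\dagger SP^{-1}$, and hence
\[
\int\im\Tr P^\dagger P'=-\int\im\Tr YP'.
\]
Put $t_*=\tan H_*$. The operator norms of $S$ and $P^{-1}$ are at most $\sin H_*$ and $1/\cos H_*$, so $|Y'|\le2t_*|D_3S|+t_*^2|P'|$. We may subtract from $Y$ its mean value, since $\int P'=0$. Wirtinger's inequality then gives, with $L^2$ norms,
\[
2k\left|\int\Tr YP'\right|\le\frac{\Theta}{\pi}\|Y'\|\,\|P'\|\le\frac\Theta\pi\,(t_*+t_*^2)\left(\|P'\|^2+\|D_3S\|^2\right).
\]
The same holds with $(T,R)$ in place of $(P,S)$. The integral of (\ref{cross}) is therefore non-negative.

(c) We may assume $\Theta>\pi$. Write $P=ce^{i\alpha}$ and $|R|=s$. From $c^2+s^2=1$ we get $c|c'|\le s|D_3R|$, that is, $c'^2\le s^2(c'^2+|D_3R|^2)$. Since $s\le\pi/\Theta$,
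\[
\frac12|D_3\Sigma|^2=c'^2+|D_3R|^2+c^2\alpha'^2\ \ge\ \frac{\Theta^2}{\pi^2}\left|\left(c\,e^{i\pi\alpha/\Theta}\right)'\right|^2 .
\]
The function $ce^{i\pi\alpha/\Theta}$ is antiperiodic, so the right-hand side integrates to at least $k^2\int c^2$. By (\ref{anti}), this is (\ref{wirt}).
\end{proof}

The last step is a form of the known Sobolev inequality with exponent $-2$ on the circle; see \cite{DELL}.

\subsection{The transverse directions}

Let $\varepsilon_\perp=\frac14\left(|D_1\Sigma|^2+|D_2\Sigma|^2\right)$. The quantities $\varepsilon_\perp$, $\lambda$ and $c_a$ are unchanged when $\Sigma$ is multiplied on either side by a constant element of $U(n)\times U(m)$. At any given point we may therefore assume $\Sigma=\Sigma_H$ and write
\begin{equation}
D\Sigma=\Sigma_H^{1/2}\,\Xi\,\Sigma_H^{1/2},\qquad \Xi=\begin{pmatrix}\xi&\zeta\\-\zeta^\dagger&\eta\end{pmatrix},\qquad \xi^\dagger=-\xi,\quad\eta^\dagger=-\eta .\label{Xi}
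\end{equation}
Here $\xi,\eta,\zeta$ are matrices of one-forms on the slice. We do not need the decomposition (\ref{CS}) to be smooth.

\begin{lemma}\label{trans}
On each slice there is a bounded function $\Omega\le\varepsilon_\perp$ such that
\begin{equation}
\int_M\left(\Omega+F\Tr C\right)dx\,dy=n\int_MF\,dx\,dy+\oint_{\partial M}\lambda .\label{stokes}
\end{equation}
Where $\det P\ne0$ this function is smooth, and $\Omega=\varepsilon_\perp$ if and only if $\xi=\eta=0$ and $\zeta_1+i\zeta_2=0$.
\end{lemma}

\begin{proof}
For a complex one-form $Y=Y_1dx+Y_2dy$ put $[Y]=\im(\bar Y_1Y_2)$ and $|Y|^2=|Y_1|^2+|Y_2|^2$. Then
\begin{equation}
|Y|^2\mp2[Y]=|Y_1\pm iY_2|^2,\qquad[\bar Y]=-[Y],\qquad\im(\bar Y\wedge Y)=2[Y]\,dx\wedge dy .\label{br}
\end{equation}

\textit{Step 1: the derivative of $\Lambda$.} Let $XX^\dagger<1$, and consider a point where $X$ is diagonal with entries $x_a\ge0$. Put $Y=DX$, $e_a=\sqrt{1-x_a^2}$, and $e_j=1$ for $j>n$. The matrix $\Gamma=(1+\sqrt{1-XX^\dagger})^{-1}$ has derivative
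\[
d\Gamma_{ab}=\frac{x_bY_{ab}+x_a\bar Y_{ba}}{(e_a+e_b)(1+e_a)(1+e_b)} .
\]
Using $D^2X=-i\,dA\,X$, we have
\[
d\Lambda(X)=\im\Tr\left(Y^\dagger\wedge\Gamma Y+X^\dagger d\Gamma\wedge Y\right)-dA\sum_a(1-e_a).
\]
The terms $x_ax_bY_{ab}\wedge Y_{ba}$ cancel in pairs. The coefficient of $\im(\bar Y_{ba}\wedge Y_{ba})$ is
\[
\frac1{1+e_b}\left(1+\frac{1-e_a}{e_a+e_b}\right)=\frac1{e_a+e_b},
\]
and for $j>n$ the coefficient of $\im(\bar Y_{bj}\wedge Y_{bj})$ is $1/(1+e_b)$. Therefore
\begin{equation}
\left(d\Lambda(X)\right)_{12}=\sum_{a,j}\frac{2\,[Y_{aj}]}{e_a+e_j}-F\sum_a(1-e_a).\label{dL}
\end{equation}

\textit{Step 2: the pointwise inequality.} The form $\lambda$ need not be smooth where $\det P=0$. For $0<\nu<1$ we use instead the smooth form $\lambda_\nu=\frac12[\Lambda(\nu R)+\Lambda(\nu S^\dagger)]$. Define
\[
e_j=\sqrt{1-\nu^2\sin^2H_j},\qquad w_{ij}=\frac{\nu^2}{e_i+e_j},\qquad\Omega_\nu=(d\lambda_\nu)_{12}+F\sum_a(1-e_a).
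\]
At the chosen point $R=-S^\dagger$ is diagonal with entries $\sin H_a$. Let $\gamma_j=\cos(H_j/2)$ and $\sigma_j=\sin(H_j/2)$. Multiplying out (\ref{Xi}) gives $DR=Y^++Y^-$ and $-DS^\dagger=Y^+-Y^-$, where
\[
Y^+_{aj}=\gamma_a\gamma_j\,\zeta_{aj}-\sigma_a\sigma_j\,\bar\zeta_{ja},\qquad Y^-_{aj}=\gamma_a\sigma_j\,\xi_{aj}+\sigma_a\gamma_j\,\eta_{aj}.
\]
The terms containing $\sigma_j$ are absent for $j>n$. Since $\Lambda$ is even, (\ref{dL}) gives
\[
\Omega_\nu=2\sum_{a,j}w_{aj}\left([Y^+_{aj}]+[Y^-_{aj}]\right).
\]
The mixed terms in each bracket are proportional to $\gamma_a\sigma_a\gamma_j\sigma_j$. They are odd under $a\leftrightarrow j$, because complex conjugation reverses the sign of the bracket, and so they cancel in the sum. The brackets $[\xi_{ab}]$ and $[\eta_{ij}]$ are antisymmetric for the same reason. With the identities
\[
\gamma_i^2\gamma_j^2-\sigma_i^2\sigma_j^2=\frac{c_i+c_j}2,\qquad\gamma_i^2\sigma_j^2-\sigma_i^2\gamma_j^2=\frac{c_i-c_j}2,
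\]
we obtain
\begin{equation}
\Omega_\nu=\sum_{a,j}w_{aj}(c_a+c_j)[\zeta_{aj}]+\frac12\sum_{a,b}w_{ab}(c_a-c_b)[\xi_{ab}]-\frac12\sum_{i,j}w_{ij}(c_i-c_j)[\eta_{ij}].\label{Om}
\end{equation}
On the other hand,
\begin{equation}
\varepsilon_\perp=\frac12\sum_{a,j}|\zeta_{aj}|^2+\frac14\sum_{a,b}|\xi_{ab}|^2+\frac14\sum_{i,j}|\eta_{ij}|^2 .
\end{equation}
Since $e_j\ge c_j\ge0$, we have $w_{ij}|c_i\pm c_j|\le1$. Thus (\ref{br}) gives $|\Omega_\nu|\le\varepsilon_\perp$.

\textit{Step 3: the limit $\nu\to1$.} The coefficient $w_{ij}(c_i\pm c_j)$ tends to $(c_i\pm c_j)/(c_i+c_j)$, or is zero if $c_i=c_j=0$. Hence $\Omega_\nu$ converges pointwise and boundedly to a function $\Omega\le\varepsilon_\perp$. Moreover $\lambda_\nu\to\lambda$ and $e_a\to c_a$ uniformly. Stokes' theorem for $\lambda_\nu$ gives (\ref{stokes}) in the limit.

Where $\det P\neq0$, the function $\Omega=(d\lambda)_{12}+F(n-\Tr C)$ is smooth. There all $c_j$ are positive, so the limiting coefficients are $1$ for $\zeta$ and $(c_i-c_j)/(c_i+c_j)\in(-1,1)$ for $\xi$ and $\eta$. The equality case follows from (\ref{br}).
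\end{proof}

\subsection{Completing the squares}

By (\ref{anti}) and $k^2-\omega^2=n$,
\[
\frac{k^2-\omega^2}{4}\,|\{Q,\Sigma\}|^2=\frac n2\Tr C^2+\frac{n^2\delta}2 .
\]
Together with (\ref{stokes}), this gives an identity valid for every configuration:
\begin{align}
E-\omega J-W-\frac{n^2\delta}2\mathcal V=\int d^3x\,\Big\{&\frac12\sum_{i=1}^3F_{0i}^2+\frac12\left(F_{13}^2+F_{23}^2\right)+\frac14\left|D_0\Sigma+i\omega\{Q,\Sigma\}\right|^2\nonumber\\
&+\frac14\left(|D_3\Sigma|^2-k^2|\{Q,\Sigma\}|^2\right)+\left(\varepsilon_\perp-\Omega\right)\nonumber\\
&+\frac12\left(F-\Tr C\right)^2+\frac12\left(n\Tr C^2-(\Tr C)^2\right)\Big\}.\label{master}
\end{align}
The two terms in the second line have non-negative integrals by Lemmas \ref{long} and \ref{trans}. The last term is non-negative by the Cauchy--Schwarz inequality, and the others are squares. Reversing the orientation of $M$ changes only the sign of $W$, and reversing $D_0\Sigma$ changes only the sign of $J$. This proves Theorem \ref{main}.

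\section{Application: BPS baryonic layers and crystals}

\subsection{The first-order equations}

Where $\det P\ne0$, Eq.~(\ref{CS}) can be rewritten as
\begin{equation}
\Sigma=G(Z)\,V,\qquad G(Z)=\frac{1+\mathcal Z}{1-\mathcal Z}=g_1\Sigma_Hg_1^{-1},\qquad\mathcal Z=\begin{pmatrix}0&Z\\-Z^\dagger&0\end{pmatrix}.
\end{equation}
The neutral matrix $V=g_1g_2$ consists of the unitary polar factors of $P$ and $T$, so $V$ and $Z$ are smooth. The field $Z$ has unit charge and singular values $\tan(H_a/2)<1$. At a point where $V=1$ and $G=\Sigma_H$,
\[
\Xi=2\,(1-\mathcal Z^2)^{-1/2}\,D\mathcal Z\,(1-\mathcal Z^2)^{-1/2}+G^{1/2}\,dV\,G^{-1/2}.
\]
The first term is block off-diagonal. Since $\tau G\tau=G^{-1}$, the block-diagonal part of the second term vanishes exactly when $G\,dV+dV\,G=0$. This forces $dV=0$, because the eigenvalues of $G$ have positive real part. Consequently, on each slice,
\begin{equation}
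\varepsilon_\perp=\Omega\quad\Longleftrightarrow\quad dV=0\ \text{ and }\ (D_1+iD_2)Z=0.\label{equal}
\end{equation}

It follows that every term on the right of (\ref{master}) vanishes for
\begin{equation}
\Sigma=e^{i(kz-\omega t)Q}\,G\big(Z(x,y)\big)\,V\,e^{i(kz-\omega t)Q},\qquad A=A_1(x,y)\,dx+A_2(x,y)\,dy,\label{sol}
\end{equation}
where $V$ is constant, block diagonal and of unit determinant, provided that
\begin{equation}
(D_1+iD_2)Z=0,\qquad ZZ^\dagger=\rho^2\,1_n,\qquad F=nc,\qquad c=\frac{1-\rho^2}{1+\rho^2}>0 .\label{BPS}
\end{equation}
These fields have $J\ge0$ and, by (\ref{stokes}), $W\ge0$. They give equality in (\ref{bound}) for any $\Theta$. For two flavours, (\ref{BPS}) are the vortex equations of the gauged $O(3)$ model \cite{Sch}, restricted to one hemisphere.

The fields (\ref{sol}) solve the full second-order equations. To see this, take first $k=\sqrt n$ and $\omega=0$. The solution obeys (\ref{twist}) for every $\ell$, so we may choose $\Theta\le\pi$. A variation supported in a small interior ball leaves $W$ unchanged and, by Theorem \ref{main}(a), cannot lower $E$. The solution is thus a static critical point, and Gauss' law holds trivially. The solutions with $k>\sqrt n$ are its Lorentz boosts along $z$. A boost along the magnetic field creates no electric field, so all of them are purely magnetic.

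\subsection{Layers of arbitrary area}

On the cylinder take $Z=\tan(H/2)\,(1_n,0)$ and $A=v\,dy$, where $H$ and $v$ are now functions of $x$. Equations (\ref{BPS}) become
\begin{equation}
\frac{dH}{dx}=-v\sin H,\qquad\frac{dv}{dx}=n\cos H,\qquad\text{so that}\qquad\sin H=s_0\,e^{-v^2/2n}.\label{layer}
\end{equation}
For $0<s_0<1$ the solution exists for all $x$, with $0<H<\pi/2$. One finds $nA+\lambda=nv\cos H\,dy$. For a layer of area $\mathcal A$, Eqs.~(\ref{W}) and (\ref{B}) give
\begin{equation}
W=n\mathcal A\,\big[v\cos H\big]_{x_0}^{x_1},\qquad B=\frac{nk\mathcal A}{4\pi^2}\,\big[v\,(\cos^2H+\delta)\big]_{x_0}^{x_1}.
\end{equation}
For two flavours, $v\cos H$ is the solution of the Hamilton--Jacobi equation found in \cite{Can}, up to normalization. The length of the circle in $M$ is free, so $\mathcal A$ is arbitrary. If $\Theta\le\pi$, the layer minimizes $E-\omega J$ among all three-dimensional configurations with the same boundary values.

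To compare with \cite{Can}, let $\hat x,\hat y,r,\hat t$ be the coordinates used there, $L$ and $L_r$ the lengths, $p$ the winding number and $u$ the gauge profile. The dictionary is
\[
x=2\sqrt K\,L_r\,r,\qquad kz=p\,(\hat x+\hat y),\qquad k=\frac p{\sqrt{2K}\,L},\qquad v=\frac{2ku}{p}.
\]
The area quantization $L=p/\sqrt{2K}$ is the special case $k=1$. For \textit{any} $L$ and any integer $p\ge\sqrt{2K}L$, our solution reads
\begin{gather}
\Sigma=e^{(p\hat y-\hat\omega\hat t/2)\,t_3}\,e^{H(r)\,t_2}\,e^{(p\hat x-\hat\omega\hat t/2)\,t_3},\qquad\hat\omega^2=\frac{2p^2}{L^2}-4K,\nonumber\\
\frac{dH}{dr}=-\frac{2\sqrt2\,L_r}L\,u\sin H,\qquad\frac{du}{dr}=\sqrt2\,KLL_r\cos H,
\end{gather}
where $t_j$ is $i$ times the Pauli matrix and the gauge potential has the same form as in \cite{Can}.

The box of \cite{Can}, with opposite lateral faces identified, has a fourfold cover of our product form with $\Theta=4\pi p$. By Theorem \ref{main}(c), in that box a layer with $s_0\le1/(4p)$ minimizes $E-\omega J$ among all configurations with the same boundary values and $\sin H_*\le1/(4p)$.

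\subsection{Crystals and their classification}

Now let $M$ be a torus with flux $2\pi N>0$ and mean field $b=2\pi N/|M|$. For a connection $A^0$ of constant curvature $b$, the solutions of $(D^0_1+iD_2^0)\psi=0$ form the lowest Landau level. This space has dimension $N$ and is spanned by theta functions.

\begin{theorem}\label{class}
Let $0<b<n$ and $k^2\ge n$. Choose $A^0$, an integer $1\le r\le m/n$, linearly independent functions $\psi_1,\dots,\psi_r$ in the lowest Landau level, and a constant $U_0\in U(m)$. Put $|\psi|^2=\sum_\alpha|\psi_\alpha|^2$. Then the equation
\begin{equation}
b-\Delta\phi=n\,\frac{1-|\psi|^2e^{2\phi}}{1+|\psi|^2e^{2\phi}}\label{taubes}
\end{equation}
has a unique smooth solution, and
\begin{equation}
Z=e^\phi\,\left(\psi_11_n,\dots,\psi_r1_n,0\right)U_0,\qquad A=A^0+\partial_2\phi\,dx-\partial_1\phi\,dy\label{crystal}
\end{equation}
solve (\ref{BPS}). If $\Theta<\pi$, every configuration with $J\ge0$ which saturates (\ref{bound}) is gauge equivalent to (\ref{sol}) at $t=0$, with $Z$ and $A$ of this form.
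\end{theorem}

Existence results for equations of the type (\ref{taubes}) are known in planar gauged sigma models \cite{SSY}. We include a short argument for completeness.

\begin{proof}
\textit{Positivity.} If $(D_1+iD_2)Z=0$, then locally $Z$ is $e^\chi$ times a holomorphic matrix, with $\Delta\operatorname{Re}\chi=-F$. If also $ZZ^\dagger=\rho^21_n$, it follows that
\begin{equation}
\Delta\log\rho\ge-F .\label{sub}
\end{equation}
Suppose that $c=F/n$ is non-negative and that (\ref{BPS}) holds on the set $\{c>0\}$, which is not empty since $N>0$. We claim that $c>0$ everywhere. Otherwise there is a small disc on which $0<c<1$ and whose boundary contains a zero of $c$. On this disc $g=-\log\rho=\operatorname{artanh}c$ is positive and obeys $\Delta g\le nc\le ng$. Hopf's boundary lemma \cite{GT} gives $\nabla g\neq0$ at the zero. This is impossible, since the smooth function $c$ has a minimum there.

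\textit{Existence.} Equation (\ref{taubes}) is the Euler--Lagrange equation of the strictly convex functional
\[
I[\phi]=\int_M\left[\frac12|\nabla\phi|^2+n\log\left(1+|\psi|^2e^{2\phi}\right)-(n-b)\,\phi\right].
\]
For real $X$ one has $n\log(1+e^{2X})-(n-b)X\ge(n-b)|X|$. Take $X=\phi+\log|\psi|$ and note that $\log|\psi|$ is integrable. This gives
\[
I\ge\frac12\|\nabla\phi\|_{L^2}^2+(n-b)\|\phi\|_{L^1}-\mathrm{const}.
\]
So $I$ is coercive on $H^1(M)$ and has exactly one critical point, which is smooth by elliptic regularity. The fields (\ref{crystal}) satisfy the three equations in (\ref{BPS}), with $\rho=e^\phi|\psi|$ and $F=b-\Delta\phi$. At a maximum of $\rho$, (\ref{sub}) gives $c\ge0$. Hence $c\ge0$ everywhere, and $c>0$ by the first step.

\textit{Completeness.} Let a configuration with $J\ge0$ saturate the bound. Then the integral of each term in (\ref{master}) vanishes. The last two terms give $C=c\,1_n$ and $F=nc$, with $c\ge0$. By (\ref{equal}), Eqs.~(\ref{BPS}) hold on each slice wherever $c>0$. By the first step they hold on the whole slice, and $V$ is constant on it.

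The other terms give $F_{0i}=F_{13}=F_{23}=0$ and $D_0\Sigma=-i\omega\{Q,\Sigma\}$, and Lemma \ref{long} gives $D_3\Sigma=ik\{Q,\Sigma\}$. The holonomy of $A$ along $z$ is thus independent of $x$ and $y$. It is trivial, because $e^{-i\delta kz}R$ is periodic, is covariantly constant along $z$, and is not identically zero when $b<n$. We may therefore set $A_3=0$, which gives the form (\ref{sol}).

Write $A$ as in (\ref{crystal}) by solving $\Delta\phi=b-F$. Then $Z=e^\phi\sum_\alpha\psi_\alpha\Psi_\alpha$, where the $\psi_\alpha$ are a basis of the lowest Landau level and the $\Psi_\alpha$ are constant matrices. The products $\psi_\alpha\bar\psi_\beta$ are linearly independent, since locally the $\psi_\alpha$ are independent holomorphic functions times a common factor. The condition $ZZ^\dagger\propto1_n$ therefore gives $\Psi_\alpha\Psi_\beta^\dagger=h_{\alpha\beta}1_n$, with $h$ Hermitian and non-negative. Choose the basis so that $h=\diag(1_r,0)$. Then $\Psi_\alpha=0$ for $\alpha>r$, and the rows of $\Psi_1,\dots,\Psi_r$ are $nr$ orthonormal vectors in $\mathbb C^m$. This gives $nr\le m$ and (\ref{crystal}). Finally, $F=nc$ is (\ref{taubes}).
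\end{proof}

For $N_f=2,4,5,6$ only $r=1$ occurs. The solutions are then vortices located at the $N$ zeros of $\psi_1$, which can be placed anywhere on the torus as $A^0$ varies. For three flavours $r=2$ is also possible when $N\ge2$. The two components of $Z$ are the $\pi^+$ and $K^+$ condensates, and one can fill the vortex cores of the other. These are baryonic analogues of semilocal vortices \cite{VA}.

\subsection{Baryonic charge and strictly periodic crystals}

The replacement $Z\to\nu Z$, with $0\le\nu\le1$, deforms a crystal to $\Sigma=e^{2ikzQ}V$ and respects the boundary conditions. As the form in (\ref{B}) is closed, $B$ can be evaluated at $\nu=0$:
\begin{equation}
B=\frac{nm}{N_f}\,\frac{N\Theta}\pi,\qquad W=\frac{2\pi^2N_f}{mk}\,B .
\end{equation}
On the torus the BPS charge is thus linear in the baryonic charge. The non-linear relation found in \cite{Can} comes from the boundary terms. For static two-flavour crystals, $E=4\pi^2(f/e)B$ in physical units.

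The amplitude of a crystal is easily estimated. By (\ref{sub}) and $F\le n$, the function $\rho^2e^{n|\mathbf x-\mathbf x_0|^2/2}$ is subharmonic for any point $\mathbf x_0$. Let $2r_0$ be the shortest period of $M$. The mean value inequality and $\rho^2\le1-c$ give
\begin{equation}
\max\rho^2\le\frac{e^{nr_0^2/2}}{\pi r_0^2}\int_M\rho^2,\qquad\int_M\rho^2\le|M|-\frac{2\pi N}n .\label{amp}
\end{equation}
Hence $H_*\to0$ as $b\to n$, at fixed $N$ and fixed shape of $M$. For every $\Theta$, crystals with $b$ close enough to $n$ therefore satisfy condition (b) of Theorem \ref{main} with strict inequality.

In particular, for every $N_f$ there are strictly periodic BPS crystals with integer baryonic charge which minimize $E-\omega J$ among all configurations of the same flux whose chiral field is uniformly close to theirs. No restriction on the derivatives or on the gauge field is needed.

\section{Thermodynamics and stability}

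\subsection{The ground state}

On the torus $E$, $J$ and $N$ are conserved, and $E-\omega J$ is the zero-temperature free energy at axial chemical potential $\omega$. For $\Theta\le\pi$, $\omega^2=k^2-n$ and $N>0$, its minimum over all configurations is
\begin{equation}
\frac{\min\,(E-\omega J)}{\mathcal V}=\frac{n^2\delta}2+\begin{cases}nb,&b\le n,\\[2pt]\frac12\left(n^2+b^2\right),&b\ge n.\end{cases}
\end{equation}
For $b<n$ this follows from Theorems \ref{main} and \ref{class}. For $b\ge n$, the mean value of $F-\Tr C$ is at least $b-n$. The right-hand side of (\ref{master}) is then at least $\frac12(b-n)^2\mathcal V$, with equality for (\ref{sol}) with $Z=0$ and $F=b$.

The charged condensate thus disappears at $b=n$, the analogue of the Bradlow limit \cite{Bra}. For two flavours and $\omega=0$, this value agrees with the threshold for charged pion condensation found by linear analysis in \cite{BY}.

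\subsection{Limits of stability}

We now show that the hypotheses of Theorem \ref{main} cannot be dropped.

\begin{proposition}
Let $N_f=2$.
\begin{itemize}
\item[(i)] On a torus with $0<b<1$, for every $\Theta>\pi$ some configuration violates (\ref{bound}).
\item[(ii)] The condition $\Theta\sin H_*\le\pi$ in case (c) cannot be replaced by $\Theta\sin H_*\le5\pi$, even for large $\Theta$.
\item[(iii)] Every static layer (\ref{layer}) with $0<s_0<1$ has a negative mode, vanishing at the boundary, in any sufficiently long and thick box centred on the layer.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Choose $\Theta'\equiv\Theta$ modulo $2\pi$ with $|\Theta'|\le\pi$. In a crystal (\ref{sol}), replace $k$ by $k'=\Theta'/\ell$ and keep $\omega$ fixed. This preserves (\ref{twist}), $W$ and $J$, and lowers $E$ by $\frac12(k^2-k'^2)\int c^2>0$.

For the other two parts take $k=1$, so that $\ell=\Theta$. Consider static fields with $A_3=0$, $P=ce^{i\alpha}$ and $R=se^{i\beta}$, where $c=\cos H$, $s=\sin H$ and $\partial_z\beta=0$. With $v_i=A_i-\partial_i\beta$, Eq.~(\ref{master}) reads
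\begin{align}
E-W=\frac12\int d^3x\,\Big[&(\partial_xH+sv_2)^2+(\partial_yH-sv_1)^2+(F-c)^2\nonumber\\
&+(\partial_zH)^2+(\partial_zv_1)^2+(\partial_zv_2)^2+c^2\left(|\nabla\alpha|^2-1\right)\Big].\label{two}
\end{align}
Put $q=2\pi/\ell$.

(ii) Take the crystal with $N=1$ on a square torus of area slightly above $2\pi$. Let $\langle\cdot\rangle$ be the average over $M$, and let $s_*=\sin H_*$. As $|M|\to2\pi$, Eq.~(\ref{amp}) gives $s_*\to0$ and
\[
\limsup\frac{s_*^2}{\langle s^2\rangle}\le\frac4\pi\,e^{\pi/4}<3 .
\]
We may thus assume $s_*^2\le1/8$ and $\langle s^2\rangle\ge s_*^2/3$. Keep $A$ fixed, multiply $\tan(H/2)$ by $e^{\epsilon\cos qz}$, and set $\alpha=z+\epsilon(a/q)\sin qz$ with $a=2\langle cs^2\rangle$. The first two squares in (\ref{two}) remain zero, and
\[
E-W=\frac{\epsilon^2\mathcal V}4\left[\langle s^4\rangle+q^2\langle s^2\rangle+a^2\langle c^2\rangle-4a\langle cs^2\rangle\right]+O(\epsilon^3).
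\]
The bracket is at most
\[
\langle s^2\rangle\left[s_*^2+q^2-4(1-s_*^2)\langle s^2\rangle\right]\le\langle s^2\rangle\left(q^2-\frac{s_*^2}6\right).
\]
It is negative when $\Theta s_*>2\sqrt6\,\pi$. Since $2\sqrt6<5$ and $s_*$ can be arbitrarily small, the claim follows.

(iii) Centre the layer so that $v(0)=0$. The functions $h=s_0\,\partial H/\partial s_0$ and $w=s_0\,\partial v/\partial s_0$, taken at fixed $x$, solve the linearization of (\ref{layer}). Differentiating $x=\int_0^vdv/c$ and $\int s^2dx=\int(s^2/c)\,dv$ with respect to $s_0$ gives
\[
w(\pm\infty)=\mp\mu,\qquad\mu=\int_0^\infty\frac{s^2}{c^3}\,dv,\qquad\kappa\equiv\int_{-\infty}^\infty s\,c\,h\,dx=\int_0^\infty\frac{s^2(1+c^2)}{c^3}\,dv>\mu .
\]
The functions $s$, $h$ and $w^2-\mu^2$ have Gaussian decay. With $\chi=e^{-q|x|}$, perturb the layer by
\[
\delta H=\epsilon\,h\cos qz,\qquad\delta v_2=\epsilon\,w\chi\cos qz,\qquad\delta\alpha=\epsilon\,\kappa\chi\sin qz .
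\]
Let a prime denote $\partial_x$. By (\ref{two}), the energy per unit area changes at second order by $\epsilon^2/4$ times
\begin{align*}
\int dx\,\Big[&s^2w^2(\chi-1)^2+\big(w\chi'+w'(\chi-1)\big)^2+q^2h^2+q^2w^2\chi^2\\
&+\kappa^2c^2\left(\chi'^2+q^2\chi^2\right)-4q\kappa\,s\,c\,h\,\chi\Big].
\end{align*}
Now $\int\chi'^2=\int q^2\chi^2=q$ and $|\chi-1|\le q|x|$. The integral therefore equals
\[
2q\mu^2+2q\kappa^2-4q\kappa^2+O(q^2)=-2q\,(\kappa^2-\mu^2)+O(q^2),
\]
which is negative for large $\ell$. Smoothing $\chi$ and cutting off the perturbation at large $|x|$ preserve the sign.
\end{proof}

Part (iii) applies to the layer profiles of \cite{Can}. Saturation of a bound within an ansatz therefore does not by itself imply stability in the full theory.

\section{Conclusions and perspectives}

The gauged NLSM coupled to Maxwell theory obeys a saturable BPS bound which requires no ansatz and holds for any number of flavours. The axial charge removes the area quantization of the magnetized layers. For twists below $\pi$, the bound determines all the ground states with $0<b<n$: they are crystals of baryonic vortices, and for three flavours they can carry both pion and kaon condensates. For larger twists the bound protects crystals and layers of small amplitude.

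The unrestricted statement needs $k^2\ge n$ and $\Theta\le\pi$, and hence a period of at most $\pi/(ef\sqrt n)$ along the field. The transverse size is arbitrary. As in \cite{Can}, the analysis is classical and omits the quark masses, the Wess--Zumino--Witten term and higher derivatives. The masses and the anomaly break the axial symmetry used in (\ref{twist}), and the physical pion mass is not small compared with $ef\approx28$ MeV, so our results concern the chiral limit. Including these terms, treating the range $k^2<n$, and finding the end point of the instability of extended layers remain open problems.

\begin{thebibliography}{99}
\bibitem{SS} D. T. Son and M. A. Stephanov, Phys. Rev. D \textbf{77}, 014021 (2008).
\bibitem{BY} T. Brauner and N. Yamamoto, JHEP \textbf{04}, 132 (2017).
\bibitem{ES} G. W. Evans and A. Schmitt, \textit{Chiral anomaly induces superconducting baryon crystal}, arXiv:2206.01227.
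\bibitem{QN} Z. Qiu and M. Nitta, \textit{Baryonic vortex phase and magnetic field generation in QCD with isospin and baryon chemical potentials}, arXiv:2403.07433.
\bibitem{Can} F. Canfora, JHEP \textbf{11}, 007 (2023), arXiv:2309.03153.
\bibitem{CCDMR} S. L. Cacciatori, F. Canfora, E. Delgado, F. Muscolino and L. Rosa, \textit{Thermodynamics of magnetized BPS baryonic layers and the effects of the isospin chemical potential}, arXiv:2505.18007.
\bibitem{CLV} F. Canfora, M. Lagos and A. Vera, JHEP \textbf{10}, 224 (2024), arXiv:2405.08082.
\bibitem{CGP} F. Canfora, M. Garrido and P. Pais, \textit{BPS baryonic tubes in chiral perturbation theory minimally coupled with electrodynamics and a novel crossover}, arXiv:2611.31719.
\bibitem{waffle} F. Canfora, M. Lagos and A. Vera, \textit{Exact chiral nuclear waffle phase in dense QCD}, arXiv:2612.02882.
\bibitem{ScS} J. Scherk and J. H. Schwarz, Nucl. Phys. B \textbf{153}, 61 (1979).
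\bibitem{Nitta} M. Nitta, \textit{Fractional instantons and bions in the principal chiral model on $\mathbb R^2\times S^1$ with twisted boundary conditions}, arXiv:1503.06336.
\bibitem{Leese} R. A. Leese, Nucl. Phys. B \textbf{366}, 283 (1991).
\bibitem{Sch} B. J. Schroers, Phys. Lett. B \textbf{356}, 291 (1995); Nucl. Phys. B \textbf{475}, 440 (1996).
\bibitem{MCGS} I. Mundet i Riera, J. Reine Angew. Math. \textbf{528}, 41 (2000); K. Cieliebak, A. R. Gaio and D. A. Salamon, Int. Math. Res. Not. \textbf{2000}, 831.
\bibitem{HL} R. Harvey and H. B. Lawson, Acta Math. \textbf{148}, 47 (1982).
\bibitem{GV} J. Garaud and M. S. Volkov, \textit{Stability analysis of the twisted superconducting semilocal strings}, arXiv:0712.3589.
\bibitem{FL} P. Forg\'acs and \'A. Luk\'acs, \textit{Instabilities of twisted strings}, arXiv:0908.2621.
\bibitem{GW} J. Goldstone and F. Wilczek, Phys. Rev. Lett. \textbf{47}, 986 (1981); C. G. Callan and E. Witten, Nucl. Phys. B \textbf{239}, 161 (1984).
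\bibitem{PW} C. C. Paige and M. Wei, Linear Algebra Appl. \textbf{208/209}, 303 (1994).
\bibitem{DELL} J. Dolbeault, M. J. Esteban, A. Laptev and M. Loss, \textit{Magnetic rings}, arXiv:1801.03810.
\bibitem{SSY} L. Sibner, R. Sibner and Y. Yang, Proc. R. Soc. Lond. A \textbf{456}, 593 (2000); J. M. Baptista, Commun. Math. Phys. \textbf{261}, 161 (2006).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order} (Springer, 2001), Lemma 3.4.
\bibitem{VA} T. Vachaspati and A. Ach\'ucarro, Phys. Rev. D \textbf{44}, 3067 (1991).
\bibitem{Bra} S. B. Bradlow, Commun. Math. Phys. \textbf{135}, 1 (1990).
\end{thebibliography}

\end{document}
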